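\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ent}{\mathrm H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Pl\"unnecke's inequality for fractional covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A,B_1,\dots,B_k$ be finite sets in a commutative group and put
$\alpha_L=|A+\sum_{i\in L}B_i|/|A|$. We prove that for every fractional cover
$(w_L)$ of $\{1,\dots,k\}$ some nonempty $X\subset A$ satisfies
$|X+B_1+\dots+B_k|\le |X|\prod\alpha_L^{w_L}$. This extends a theorem of
Gyarmati, Matolcsi and Ruzsa and settles a question of Madiman, Marcus and
Tetali. Whichever of the $\alpha_L$ are given upper bounds, and whatever these
bounds are, the best cover yields the best possible estimate. We also find the
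optimal constant when $X$ has to be large, give applications to the complete
sumset and to entropy, and disprove a natural noncommutative version.
\end{abstract}

\maketitle

\section{Introduction}

Pl\"unnecke \cite{Pl} showed that if $A+lB$ is not much larger than $A$, then
some subset of $A$ grows slowly even when $k>l$ copies of $B$ are added to it.
Ruzsa \cite{R89} simplified the proof and allowed the summands to be different
when $l=1$. Gyarmati, Matolcsi and Ruzsa \cite{GMR} treated different summands
for every $l$.

Unless we say otherwise, $A,B_1,\dots,B_k$ are finite nonempty sets in a
commutative group $G$. We use the notation of \cite{GMR}: $K=\{1,\dots,k\}$,
and for $I\subset K$
\[
 B_I=\sum_{i\in I}B_i,\qquad |A|=m,\qquad |A+B_I|=\alpha_I m,
\]
where $B_\emptyset=\{0\}$.

\begin{Th}[{\cite[Theorem 1.3]{GMR}}]\label{old}
If $1\le l<k$, then some nonempty $X\subset A$ satisfies
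\[
 |X+B_K|\le\Bigl(\prod_{|L|=l}\alpha_L\Bigr)^{1/\binom{k-1}{l-1}}|X|.
\]
\end{Th}

This estimate needs all the sets $L$ of one size, and it weights them equally.
We shall remove both restrictions. A \emph{fractional cover} of $K$ is a system
$w=(w_L)$ of nonnegative reals, indexed by the nonempty subsets of $K$, such that
$\sum_{L\ni i}w_L\ge1$ for each $i\in K$. It is a \emph{fractional partition} if
all these sums equal $1$. We write
\[
 W=\sum_L w_L,\qquad \beta(w)=\prod_L\alpha_L^{w_L}.
\]

Madiman, Marcus and Tetali proved an entropy analogue of Theorem \ref{old}, for
independent random variables and arbitrary fractional covers
\cite[Theorem 2.7]{MMT}. They put forward the corresponding statement for sets
in \cite[Section 3.3]{MMT}, with Theorem \ref{old} as the known case. The later
approaches of Petridis \cite{P1}, of Murphy, Palsson and Petridis \cite{MPP} and
of Nair, Namayandeh and Zhu \cite{NNZ} concern $l=1$, and as far as we know the
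general statement has remained open. It is our main result.

\begin{Th}\label{main}
For every fractional cover $w$ of $K$ there is a nonempty $X\subset A$ such that
\begin{equation}\label{maineq}
 |X+B_K|\le\beta(w)|X|.
\end{equation}
\end{Th}

Theorem \ref{old} is the case where each $l$-element set has weight
$1/\binom{k-1}{l-1}$; then $W=k/l$. For another example, let $k=5$ and suppose
only that $|A+B_i+B_{i+1}|\le\alpha m$, with indices modulo $5$. We obtain the
factor $\alpha^{5/2}$, whereas Ruzsa's inequality applied to three of the sums
$B_i+B_{i+1}$ gives $\alpha^3$.

No better conclusion can be drawn from information of this kind.

\begin{Th}\label{optimal}
Let $\mathcal F$ be a family of nonempty sets with union $K$, and let real
numbers $a_L\ge1$ be given for $L\in\mathcal F$. Let $\beta^*$ be the minimum of
$\prod a_L^{w_L}$ over the fractional covers that vanish outside $\mathcal F$.
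For every $\delta>0$ there are sets $A,B_1,\dots,B_k$ such that
$\alpha_L\le a_L$ for all $L\in\mathcal F$ and
\[
 |X+B_K|\ge(\beta^*-\delta)|X|\qquad\text{for all }X\subset A.
\]
If no member of $\mathcal F$ contains another, the same holds with
$|\alpha_L-a_L|<\delta$ in place of $\alpha_L\le a_L$.
\end{Th}

We shall see in Section \ref{examples} that the factor in Theorem \ref{old}
equals this optimum only if $\alpha_L=\prod_{i\in L}x_i$ for some numbers
$x_i\ge1$ and all $l$-element sets $L$. Thus for $2\le l\le k-2$ Theorem
\ref{main} is strictly stronger for almost all values of the ratios, even under
the hypotheses of Theorem \ref{old}.

Often one needs $X$ to contain most of $A$. Here too we find the optimal
constant.

\begin{Th}\label{large}
Let $w$ be a fractional cover of $K$ and let $0<\eps<1$. There is a set
$X\subset A$ with $|X|>(1-\eps)m$ and
\begin{equation}\label{largeeq}
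 |X+B_K|\le\eps^{1-W}\beta(w)|X|.
\end{equation}
For each fractional partition $w$ and each $\eps$, the constant $\eps^{1-W}$ is
the smallest possible.
\end{Th}

For the weights of Theorem \ref{old}, the constant that follows from
\cite[Theorem 5.1]{GMR} is $(W\eps^{1-W}-1)/(W-1)$. See
\cite[Section 7]{P2} for a related refinement when $l=1$ and the summands are
equal.

By \cite[Theorem 1.5]{GMR}, a single large set $X$ serves for all the sums $B_J$
with $|J|\ge l$, at the price of an unspecified constant $c(k,l,\eps)$. We give
an explicit constant for every $\eps$, and the best one for $\eps\le4^{-l}$.

\begin{Th}\label{simul}
Let $1\le l<k$ and $0<\eps<1$. For $J\subset K$ with $j=|J|\ge l$ put
\[
 \beta_J=\Bigl(\prod_{L\subset J,\ |L|=l}\alpha_L\Bigr)^{1/\binom{j-1}{l-1}},
 \qquad \kappa_j=\binom kl\Big/\binom jl .
\]
There is a set $X\subset A$ with $|X|>(1-\eps)m$ such that for all these $J$
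\begin{equation}\label{simul1}
 |X+B_J|\le(\kappa_j/\eps)^{j/l-1}\beta_J\,m.
\end{equation}
If $\eps\le4^{-l}$, then for all these $J$ the same set satisfies
\begin{equation}\label{simul2}
 |X+B_J|\le\eps^{1-k/l}\beta_J|X|,
\end{equation}
and the constant $\eps^{1-k/l}$ is the smallest possible.
\end{Th}

In Section \ref{appl} we apply Theorem \ref{main} and its proof to extend the
main theorem of \cite{MPP} and an entropy inequality of \cite{NNZ}. Section
\ref{noncomm} contains a counterexample in noncommutative groups.

The proof of Theorem \ref{main} is an induction on $k$. To make it work we prove
a stronger statement, about differences $|E+B|-|D+B|$ with $D\subset E$. Such
differences occur in Ruzsa's restricted addition graphs, and the stronger
statement is known for the partition into singletons \cite[Section 3]{MPP}. The
new ingredient is the inductive step, Lemma \ref{step}. It separates the sets
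$L$ according to whether they contain $k$, as in the usual proof of the uniform
cover inequality for projections \cite{BT}, and uses the lemma of Petridis to
control those that do not. As in \cite{GMR}, we first lose a constant and then
recover it by direct powers.

\section{Sumsets with a part removed}

A \emph{pair} $P=(D,E)$ consists of finite sets $D\subset E\subset G$, possibly
empty. For a finite nonempty set $B$ we put
\[
 |P|=|E|-|D|,\qquad P+B=(D+B,E+B).
\]
We call $P$ \emph{proper} if $|P|>0$, and we identify a set $A$ with the pair
$(\emptyset,A)$. If $D\subset F\subset E$, then $(D,F)$ is a \emph{lower part}
and $(F,E)$ is an \emph{upper part} of $P$. Clearly
\begin{equation}\label{additive}
 |P+B|=|(D,F)+B|+|(F,E)+B|.
\end{equation}
The \emph{magnification ratio} $\mu(P,B)$ of a proper pair is the minimum of
$|Q+B|/|Q|$ over its proper lower parts $Q$. So Theorem \ref{main} says that
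$\mu(A,B_K)\le\beta(w)$.

The three lemmas of this section adapt known tools to pairs. The first is a
decomposition used in \cite{P2,MPP}.

\begin{Lemma}\label{layers}
Let $P=(D,E)$ be a proper pair and $B$ a finite nonempty set. There is a chain
$D=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_s=E$ such that the pairs
$P_t=(F_{t-1},F_t)$ and the numbers $n_t=|P_t|$, $\mu_t=\mu(P_t,B)$ satisfy
\[
 |P_t+B|=\mu_tn_t,\qquad 0\le\mu_1\le\dots\le\mu_s.
\]
\end{Lemma}

We call $P_1,\dots,P_s$ the \emph{layers} of $P$ with respect to $B$.

\begin{proof}
As long as $F_{t-1}\ne E$, let $P_t$ be a proper lower part $Q$ of $(F_{t-1},E)$
that minimizes $|Q+B|/|Q|$. The proper lower parts of $P_t$ are among the
candidates, so the minimum is $\mu_t$. The pair $(F_{t-1},F_{t+1})$ is also a
candidate. Hence $\mu_tn_t+\mu_{t+1}n_{t+1}\ge\mu_t(n_t+n_{t+1})$, that is,
$\mu_{t+1}\ge\mu_t$.
\end{proof}

The second is the lemma of Petridis \cite{P1}, with essentially his proof. For
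other variants, including one due to Reiher, see \cite[Section 8]{P2}.

\begin{Lemma}\label{petridis}
Let $B,C$ be finite nonempty sets. If $|Q+B|\le\lambda|Q|$ for every upper part
$Q$ of $P$, then the same inequality holds for every upper part $Q$ of $P+C$.
\end{Lemma}

\begin{proof}
Let $P=(D,E)$, $C=\{c_1,\dots,c_r\}$ and $D+C\subset F_0\subset E+C$. Put
\[
 F_i=F_{i-1}\cup(E+c_i),\qquad E_i=\{x\in E: x+c_i\in F_{i-1}\}.
\]
Then $F_r=E+C$, $D\subset E_i\subset E$ and $|F_i|-|F_{i-1}|=|E|-|E_i|$. An
element of $F_i+B$ outside $F_{i-1}+B$ lies in $E+B+c_i$ but not in $E_i+B+c_i$.
Therefore
\[
 |F_i+B|-|F_{i-1}+B|\le|(E_i,E)+B|\le\lambda\bigl(|F_i|-|F_{i-1}|\bigr).
\]
Summing over $i$ gives the claim for $Q=(F_0,E+C)$.
\end{proof}

The third is one half of the multiplicativity of magnification ratios
\cite{R89}. Superscripts denote Cartesian powers, and for $P=(D,E)$ we define
the pair $P^r=(E^r\setminus(E\setminus D)^r,\,E^r)$ in $G^r$.

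\begin{Lemma}\label{power}
For a proper pair $P$ we have $|P^r|=|P|^r$, $|P^r+B^r|=|P+B|^r$ and
$\mu(P^r,B^r)\ge\mu(P,B)^r$.
\end{Lemma}

\begin{proof}
Put $U=E\setminus D$ and $V=(E+B)\setminus(D+B)$. The set $E^r\setminus U^r$
consists of the points of $E^r$ with some coordinate in $D$, so its sum with
$B^r$ is $(E+B)^r\setminus V^r$. This gives the two equalities. It also shows
that the lower parts $Q$ of $P^r$ correspond to the sets $Z\subset U^r$, with
$|Q|=|Z|$ and $|Q+B^r|=|(Z+B^r)\cap V^r|$.

Start from $Z_0=Z$. Obtain $Z_i\subset V^i\times U^{r-i}$ from $Z_{i-1}$ by
adding $B$ in the $i$th coordinate and keeping the points for which this
coordinate is in $V$. Fixing the other coordinates, we see that
$|Z_i|\ge\mu(P,B)|Z_{i-1}|$. Since $Z_r=(Z+B^r)\cap V^r$, the inequality follows.
\end{proof}

\section{Adding one more summand}

The statement that we prove by induction is the following. From now on, sums and
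products over $L$ are restricted to the sets with $w_L>0$.

\begin{Th}\label{pairs}
If $P$ is a proper pair and $w$ is a fractional partition of $K$, then
\[
 \mu(P,B_K)\le\prod_L\Bigl(\frac{|P+B_L|}{|P|}\Bigr)^{w_L}.
\]
\end{Th}

For $k=1$ this is obvious. Throughout this section we assume that $k\ge2$, that
Theorem \ref{pairs} holds for $k-1$ summands in every commutative group, and
that $w$ is a fractional partition of $K$.

\begin{Lemma}\label{step}
Let $P$ be a pair. Suppose that for each $L\not\ni k$ with $w_L>0$ we have a
number $\lambda_L>0$ such that $|Q+B_L|\le\lambda_L|Q|$ for all upper parts $Q$
of $P$. Then
\[
 |P+B_K|\le\prod_{L\ni k}|P+B_L|^{w_L}\prod_{L\not\ni k}\lambda_L^{w_L}.
\]
\end{Lemma}

\begin{proof}
Write $S=|P+B_K|$, $R=P+B_k$ and $L'=L\setminus\{k\}$. We may assume $S>0$, and
then $R$ is proper. Let $R_1,\dots,R_s$ be the layers of $R$ with respect to
$B_{K'}$, with $n_t,\mu_t$ as in Lemma \ref{layers}. By \eqref{additive},
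$S=\sum_t\mu_tn_t$.

Moving the weight of each $L$ to $L'$, and discarding the weight of $\{k\}$, we
get a fractional partition of $K'$. So the induction hypothesis gives
\[
 \mu_t\le\prod_L\Bigl(\frac{|R_t+B_{L'}|}{n_t}\Bigr)^{w_L};
\]
note that the factor belonging to $L=\{k\}$ equals $1$. We multiply this by
$n_t^W\mu_t^{W-1}$. Since $\sum_{L\not\ni k}w_L=W-1$, the result is
\[
 (\mu_tn_t)^W\le\prod_{L\ni k}|R_t+B_{L'}|^{w_L}
 \prod_{L\not\ni k}\bigl(\mu_t|R_t+B_L|\bigr)^{w_L}.
\]
Take $W$th roots, sum over $t$ and apply H\"older's inequality with the
exponents $W/w_L$. We obtain
\begin{equation}\label{holder}
 S^W\le\prod_{L\ni k}\Bigl(\sum_t|R_t+B_{L'}|\Bigr)^{w_L}
 \prod_{L\not\ni k}\Bigl(\sum_t\mu_t|R_t+B_L|\Bigr)^{w_L}.
\end{equation}

If $k\in L$, the corresponding sum is $|R+B_{L'}|=|P+B_L|$. Let $k\notin L$. The
layers $R_i,\dots,R_s$ together form an upper part of $R$, so Lemma
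\ref{petridis} with $C=B_k$ shows that
\[
 \sum_{t\ge i}|R_t+B_L|\le\lambda_L\sum_{t\ge i}n_t\qquad(1\le i\le s).
\]
Multiply by $\mu_i-\mu_{i-1}\ge0$, where $\mu_0=0$, and sum over $i$. This yields
\[
 \sum_t\mu_t|R_t+B_L|\le\lambda_L\sum_t\mu_tn_t=\lambda_LS.
\]
We substitute these estimates into \eqref{holder} and divide by $S^{W-1}$.
\end{proof}

Next we pass to a lower part on which the hypothesis of Lemma \ref{step} holds.
The idea of minimizing a sum of ratios is taken from \cite{MPP}.

\begin{Lemma}\label{weak}
Let $P$ be a proper pair, put $a_L=|P+B_L|/|P|$, and let $N$ be the number of
sets $L$ with $w_L>0$. Then
\[
 \mu(P,B_K)\le N^W\prod_La_L^{w_L}.
\]
\end{Lemma}

\begin{proof}
Let $P=(D,E)$. If some $a_L$ vanishes, then $D+B_L=E+B_L$, hence $|P+B_K|=0$ and
we are done. Otherwise put $g(Q)=\sum_L|Q+B_L|/a_L$, and choose a proper lower
part $P^*$ of $P$ for which $\gamma=g(P^*)/|P^*|$ is minimal. Comparison with
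$P$ gives $\gamma\le N$.

Every lower part $Q$ of $P^*$ has $g(Q)\ge\gamma|Q|$. By \eqref{additive}, every
upper part $Q$ of $P^*$ therefore has $g(Q)\le\gamma|Q|$, and in particular
$|Q+B_L|\le Na_L|Q|$. This includes $Q=P^*$. Lemma \ref{step} with
$\lambda_L=Na_L$, together with $\sum_{L\ni k}w_L=1$, now gives
$|P^*+B_K|\le|P^*|\prod_L(Na_L)^{w_L}$.
\end{proof}

\section{Passing to direct powers}\label{powers}

\begin{proof}[Proof of Theorem \ref{pairs}]
Assume the theorem for $k-1$ summands. We apply Lemma \ref{weak} in $G^r$ to the
pair $P^r$ and the sets $B_1^r,\dots,B_k^r$. As $\sum_{i\in L}B_i^r=(B_L)^r$,
Lemma \ref{power} gives
\[
 \mu(P,B_K)^r\le\mu\bigl(P^r,(B_K)^r\bigr)\le
 N^W\prod_L\Bigl(\frac{|P+B_L|}{|P|}\Bigr)^{rw_L}.
\]
Taking $r$th roots and letting $r\to\infty$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a fractional partition we take $P=(\emptyset,A)$ in Theorem \ref{pairs}.
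Suppose that $\sigma=\sum_{L\ni i}w_L>1$ for some $i$. For each $L\ni i$, leave
the weight $w_L/\sigma$ on $L$ and move the rest to $L\setminus\{i\}$, discarding
it if this set is empty. The sum belonging to $i$ becomes $1$ and the other sums
do not change. Neither $W$ nor $\beta(w)$ increases, because
$1\le\alpha_{L\setminus\{i\}}\le\alpha_L$. After at most $k$ such steps we reach
a fractional partition.
\end{proof}

By Lemma \ref{petridis}, a set $X$ that minimizes $|X+B_K|/|X|$ even satisfies
$|X+B_K+C|\le\beta(w)|X+C|$ for every finite set $C$.

\section{Large subsets}

Here we prove the upper bounds in Theorems \ref{large} and \ref{simul}. If $w$ is
a fractional partition of a nonempty set $J\subset K$, of total weight $W$, we put
\[
 g_w(Q)=\frac1W\sum_Lw_L\frac{|Q+B_L|}{\alpha_L}.
\]
This function is additive in the sense of \eqref{additive}, and $g_w(A)=m$.

\begin{Lemma}\label{moment}
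Let $w$ be a fractional partition of $J$, let $X\subset A$ be nonempty, and let
$n_t,\mu_t$ belong to the layers of $X$ with respect to $B_J$. Then
\begin{equation}\label{momenteq}
 \sum_tn_t\mu_t^{1/W}\le\beta(w)^{1/W}g_w(X).
\end{equation}
If moreover $g_w(Q)\le\lambda|Q|$ for every upper part $Q$ of $X$, then
\begin{equation}\label{trunc}
 |X+B_J|\le\lambda^{W-1}\beta(w)g_w(X).
\end{equation}
\end{Lemma}

\begin{proof}
Write $\beta=\beta(w)$. By Theorem \ref{pairs} and the inequality of arithmetic
and geometric means, each layer $P_t$ satisfies
\[
 n_t\mu_t^{1/W}\le\prod_L|P_t+B_L|^{w_L/W}\le\beta^{1/W}g_w(P_t).
\]
Summation gives \eqref{momenteq}. The last layer is an upper part of $X$, so
under the additional assumption $\mu_t\le\mu_s\le\beta\lambda^W$ for all $t$. As
$W\ge1$, we get
\[
 |X+B_J|=\sum_tn_t\mu_t\le(\beta\lambda^W)^{1-1/W}\sum_tn_t\mu_t^{1/W},
\]
and \eqref{trunc} follows from \eqref{momenteq}.
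\end{proof}

\begin{proof}[Proof of \eqref{largeeq}]
By the reduction in Section \ref{powers} we may assume that $w$ is a fractional
partition. Choose $X\subset A$ to minimize $g_w(X)-|X|/\eps$. Comparing $X$ with
its subsets, we find that
\begin{equation}\label{upper}
 g_w(Q)\le|Q|/\eps\qquad\text{for every upper part $Q$ of $X$.}
\end{equation}
Comparing it with $A$, we find that
\[
 0\le g_w(X)\le m-(m-|X|)/\eps\le|X|.
\]
Hence $|X|\ge(1-\eps)m>0$. Consequently $g_w(X)>0$, and so $|X|>(1-\eps)m$. Now
\eqref{trunc} with $\lambda=1/\eps$ gives \eqref{largeeq}.
\end{proof}

\begin{proof}[Proof of \eqref{simul1} and \eqref{simul2}]
Let $w^J$ be the fractional partition of $J$ with equal weights on the
$l$-element subsets. Its total weight is $j/l$, and $\beta(w^J)=\beta_J$. Take
the set $X$ of the previous proof for $w=w^K$. Since $g_{w^J}(Q)$ is the average
of $|Q+B_L|/\alpha_L$ over the $l$-element subsets of $J$, we have
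$g_{w^J}\le\kappa_jg_w$. By \eqref{upper} we may apply \eqref{trunc} to $w^J$
with $\lambda=\kappa_j/\eps$. As $g_{w^J}(X)\le g_{w^J}(A)=m$, this proves
\eqref{simul1}.

For $J=K$, \eqref{simul2} is \eqref{largeeq}. Let $j<k$ and $\eps\le4^{-l}$. We have
\[
 \kappa_j=\prod_{i=j+1}^k\Bigl(1+\frac l{i-l}\Bigr)\le\exp\frac{l(k-j)}{j+1-l},
\]
and therefore
\[
 \kappa_j^{j/l-1}\le e^{k-j}\le\tfrac34\cdot4^{k-j}\le(1-\eps)\eps^{-(k-j)/l}.
\]
Thus \eqref{simul2} follows from \eqref{simul1} and $(1-\eps)m<|X|$.
\end{proof}

Some restriction on $\eps$ is needed in \eqref{simul2}. Take $k=3$, $l=1$ and
$G=\Z_4^2\times\Z_5$. Let $B_1,B_2$ be the two factors $\Z_4$ and let $B_3=G$.
Let $A$ consist of $\Z_4^2$ and one point from each of its other cosets. Then
$m=20$, $\alpha_1=\alpha_2=8/5$ and $|A+B_1+B_2|=4m$, while
$|X+B_3|\ge\frac{20}{19}\alpha_3|X|$ for every $X\subsetneq A$. So the constant
is at least $20/19$ however close $\eps$ is to $1$. We have not determined its
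best value for $\eps>4^{-l}$.

\section{Extremal examples}\label{examples}

\begin{proof}[Proof of Theorem \ref{optimal}]
For numbers $x_1,\dots,x_k$ write $x_I=\prod_{i\in I}x_i$. After taking
logarithms, linear programming duality gives
\begin{equation}\label{dual}
 \beta^*=\max\{x_K:\ x_i\ge1\ (i\in K),\quad x_L\le a_L\ (L\in\mathcal F)\}.
\end{equation}
Take an optimal $x$ and rational numbers $1\le y_i\le x_i$ with
$y_K>\beta^*-\delta$. Let $n$ be a large multiple of their denominators. Let $H$
be the direct product of cyclic groups $B_i$ of orders $ny_i$, and put
$G=H\times\Z$. Choose $n$-element sets $A_i\subset B_i$ and put
$A_0=A_1\times\dots\times A_k$.

Since $B_K=H$ has $y_Kn^k$ elements, any set $A$ with at most $n^k$ elements in
each coset of $H$ satisfies $|X+B_K|\ge y_K|X|$ for all $X\subset A$. For the
first assertion we take $A=A_0$, for which $\alpha_L=y_L\le a_L$.

For the second, let $A$ consist of $n$ translates of $A_0$ and, for each
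$L\in\mathcal F$, of $\lfloor n(a_L-y_L)/y_K\rfloor$ translates of the subgroup
$B_{K\setminus L}$, all lying in different cosets of $H$. These subgroups have
$O(n^{k-1})$ elements, so the previous observation applies for large $n$, and
$m=n^{k+1}+O(n^k)$. Now add $B_L$, where $L\in\mathcal F$. The translates of
$A_0$ yield $y_Ln^{k+1}$ elements. Those of $B_{K\setminus L}$ fill their cosets
and yield $(a_L-y_L)n^{k+1}+O(n^k)$ elements. For any other $I\in\mathcal F$ we
have $I\not\subset L$, so the translates of $B_{K\setminus I}$ yield $O(n^k)$
elements. Hence $\alpha_L\to a_L$ as $n\to\infty$.
\end{proof}

Suppose that $\mathcal F$ consists of all $l$-element sets, that $w$ has the
weights of Theorem \ref{old} and that $x$ is optimal in \eqref{dual}. Then
$\beta^*=\prod x_L^{w_L}\le\prod a_L^{w_L}$, with equality only if $a_L=x_L$ for
every $L\in\mathcal F$. This justifies the remark after Theorem \ref{optimal}.

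\begin{proof}[Sharpness in Theorems \ref{large} and \ref{simul}]
It suffices to treat Theorem \ref{large}, since \eqref{simul2} includes the case
$J=K$. Fix a fractional partition $w$ and a number $\eta$ with $\eps<\eta<1$.
Let $p$ be a prime tending to infinity, and put
\[
 n=\lfloor p^{3/2}\rfloor,\qquad U=\Z_n^k,\qquad V=(\Z_p^2)^k,\qquad
 G=U\times V\times\Z.
\]
Let $U_i$ be the $i$th factor of $U$, let $T_i$ be the parabola
$\{(z,z^2):z\in\Z_p\}$ in the $i$th factor of $V$, and put $B_i=U_i+T_i$. Let $A$
consist of $V$ and of $u=\lfloor(1/\eta-1)|V|/|U|\rfloor$ translates of $U$, all
in different cosets of $U+V$. Since $|U|=o(|V|)$, we have $|V|\sim\eta m$. For
nonempty $L$,
\[
 |A+B_L|=|V|n^{|L|}+u|U|p^{|L|}\sim\eta n^{|L|}m.
\]
As $\sum w_L|L|=k$, it follows that $\beta(w)\sim\eta^Wn^k$.

Let $X\subset A$, $|X|>(1-\eps)m$, and put $Y=X\cap V$. For large $p$ we have
$|Y|\ge\delta|V|$, where $\delta=(1-\eps/\eta)/2$. Put $T=T_1+\dots+T_k$. By the
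evaluation of Gauss sums, the sum of a nontrivial character of $V$ over $T$ has
modulus at most $|T|/\sqrt p$. If $\rho(v)$ is the number of representations of
$v$ in $Y+T$, Parseval's identity gives
\[
 \sum_v\rho(v)^2\le|T|^2\Bigl(\frac{|Y|^2}{|V|}+\frac{|Y|}p\Bigr).
\]
By the Cauchy--Schwarz inequality, $|Y+T|\ge|V|/(1+1/(\delta p))$. Therefore,
uniformly in $X$,
\[
 |X+B_K|\ge n^k|Y+T|\ge(\eta-o(1))n^km\ge(\eta^{1-W}-o(1))\beta(w)|X|.
\]
Finally we let $\eta$ tend to $\eps$.
\end{proof}

\section{Two applications}\label{appl}

Our first application bounds the sumset of the whole of $A$. For the partition
into singletons it is the main result of \cite{MPP}. Once \eqref{momenteq} is
available, the argument of that paper carries over.

\begin{Th}\label{whole}
If $w$ is a fractional partition of $K$ with $W>1$, and $m\ge2$, then
\[
 |A+B_K|\le\beta(w)\,m\Bigl(1+\frac{(W-1)^{W-1}}{W^W}\cdot
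 \frac{m-1}{m^{1/W}-1}\Bigr).
\]
\end{Th}

\begin{proof}
Take the layers of $A$ with respect to $B_K$. We have $\mu_t\le|B_K|$ for every
$t$, and $|B_K|\le\mu_1n_1\le\mu_1m$. So the numbers $\nu_t=(\mu_t/\mu_1)^{1/W}$
lie between $1$ and $m^{1/W}$, and by convexity
\[
 \nu_t^W\le1+\tau(\nu_t-1),\qquad\text{where }\tau=\frac{m-1}{m^{1/W}-1}.
\]
Put $\theta=(\mu_1/\beta(w))^{1/W}$. By \eqref{momenteq} we have
$\sum n_t\nu_t\le m/\theta$, and in particular $\theta\le1$. Hence
\[
 |A+B_K|=\mu_1\sum_tn_t\nu_t^W\le
 \beta(w)\,m\bigl(\theta^W+\tau\theta^{W-1}(1-\theta)\bigr).
\]
Here $\theta^W\le1$, and $\theta^{W-1}(1-\theta)$ is largest at $\theta=1-1/W$.
\end{proof}

Suppose that $\alpha_L\le\alpha$ for all $l$-element sets $L$, where
$\alpha\ge k/(k-l)$ is fixed. In this case the resulting bound is asymptotically
attained as $m\to\infty$, as a variant of the example in \cite{MPP} shows. Put
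$W=k/l$, $\theta=1-1/W$ and $q=\lceil n(\theta\alpha)^{-1/l}\rceil\le n$. Let
$B_i$ be the $i$th factor of $\Z_n^k$ in $\Z_n^k\times\Z$. Let $A$ consist of a
box of side $q$ in $\Z_n^k$ and $u=\lfloor(1-\theta)\alpha q^k/n^l\rfloor$ points
from distinct other cosets. Then $|A+B_L|=(q^{k-l}+u)n^l\le\alpha m$ for
$|L|=l$. As $n\to\infty$ we have $m\sim q^k$ and
\[
 |A+B_K|\ge un^k\sim\theta^{W-1}(1-\theta)\alpha^Wm^{2-1/W}.
\]

The second application concerns the Shannon entropy $\ent$. Let $p_0,\dots,p_k$
be finitely supported distributions on $G$. For $I\subset K$ put
\[
 h_I=\max\Bigl(\ent\Bigl(Z_0+\sum_{i\in I}Z_i\Bigr)-\ent(Z_0)\Bigr),
\]
the maximum being over all couplings, that is, all joint distributions in which
each $Z_i$ has law $p_i$. The inequality $h_K\le h_1+\dots+h_k$ is
\cite[Corollary 2.3]{NNZ}. We extend it by the method of types, which was used
for sumsets in \cite{R09,LN}.

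\begin{Th}
For every fractional cover $w$ of $K$ we have $h_K\le\sum_Lw_Lh_L$.
\end{Th}

\begin{proof}
Let $\pi$ be a coupling that attains $h_K$. Choose distributions $\pi_n\to\pi$ on
the support of $\pi$ whose probabilities are multiples of $1/n$. The \emph{type
class} of such a distribution $q$ on $G$ is the set of sequences in $G^n$ with
empirical distribution $q$. It has $\exp(n\ent(q)+O(\log n))$ elements, uniformly
for $q$ supported in a fixed finite set. Let $A,B_1,\dots,B_k$ and $T$ be the
type classes of the laws of $Z_0,Z_1,\dots,Z_k$ and $Z_0+\dots+Z_k$ under $\pi_n$.

The set $A+B_L$ is covered by $n^{O(1)}$ type classes, each belonging to the law
of $Z_0+\sum_{i\in L}Z_i$ under some coupling of the marginals of $\pi_n$. Every
limit point of such couplings is a coupling of the $p_i$. By compactness,
$\log\alpha_L\le n(h_L+o(1))$.

Join $a\in A$ to $z\in T$ if $z-a\in B_K$. This bipartite graph has an edge, and
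the permutations of the coordinates preserve it and act transitively on both
sides. So it is biregular, and $|X+B_K|\ge|X||T|/|A|$ for all $X\subset A$.
Theorem \ref{main} gives $|T|/|A|\le\beta(w)$. Since
$\log(|T|/|A|)=n(h_K+o(1))$, the result follows as $n\to\infty$.
\end{proof}

\section{A noncommutative counterexample}\label{noncomm}

In a general group, written multiplicatively, the natural substitute for
Pl\"unnecke's hypothesis is that $|AB|\le\alpha|A|$ and $|AbB|\le\alpha|A|$ for
all $b\in B$. Petridis \cite[Theorem 1.7]{P1} proved that if also
$|A|\le\gamma|B|$, then some nonempty $X\subset A$ has
$|XBB|\le\alpha^8\gamma^3|X|$. The question whether a bound depending on $\alpha$
alone is possible goes back, we believe, to Ruzsa \cite{R10}. The answer is
negative for every $\alpha>1$. So this hypothesis cannot replace commutativity
even in the simplest case of Theorem \ref{main}.

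\begin{Th}
For any $\delta>0$ and $M>0$ there are nonempty sets $A,B$ in a finite group such
that $B$ contains the identity, $|AbB|\le(1+\delta)|A|$ for all $b\in B$, and
$|XBB|\ge M|X|$ for all $X\subset A$.
\end{Th}

\begin{proof}
Take integers $n\ge2/\delta$ and $d\ge Mn$. Let $\Omega$ be a union of $d$
disjoint blocks. Each block consists of $n$ \emph{base points} and a \emph{cycle}
of $d$ further points, one of which is called its \emph{gate}. Let $S$ be the set
of all base points, and let $\Gamma$ be the symmetric group of $\Omega$, acting
on the right. Let $\rho\in\Gamma$ fix $S$ pointwise and rotate each cycle by one
step. For $s\in S$ let $\tau_s$ transpose $s$ and the gate of its block. Put
\[
 B=\{\tau_s:s\in S\}\cup\{\rho^i:0\le i<d\}.
\]
For $b\in B$, the set $Sb$ consists of base points and at most one gate. Hence
$SbB$ is covered by $S$, the $d$ gates and one cycle, and
\[
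 |SbB|\le dn+2d\le(1+\delta)|S|.
\]

Now identify $\Omega$ with a cyclic group, put $G=\Gamma\times\Omega$, and regard
$B$ as a subset of the first factor. Define the \emph{label} of
$x=(\gamma,\omega)$ to be $\ell(x)=\omega\gamma\in\Omega$, the image of $\omega$
under $\gamma$. Each label occurs $|\Gamma|$ times, and $\ell(xb)=\ell(x)b$ for
$b\in B$. Put $A=\ell^{-1}(S)$. Then
\[
 |AbB|\le|\Gamma||SbB|\le(1+\delta)|A|.
\]
If $x\in A$ has label $s$, then $xBB$ contains the $d$ distinct elements
$y=x\tau_s\rho^i$. The label of $y$ determines $i$ and the block of $s$, and
$y,i,s$ determine $x$. So each $y$ arises from at most $n$ elements $x$, and
$|XBB|\ge d|X|/n\ge M|X|$ for all $X\subset A$.
\end{proof}

\end{document}
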